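\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,booktabs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\VO}{\mathrm{VO}}
\newcommand{\tcup}{{\cup}}
\newcommand{\tcap}{{\cap}}
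\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Quantum symmetry of $3$-transitive graphs without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schmidt and Yamashita on the quantum automorphism groups of $3$-transitive graphs.
Their computer calculations for the McLaughlin graph and for $\rO^-(6,3)$ are replaced by a dimension count and by an argument with the reguli of a quadric, respectively.
The latter works for every $q$, so it also proves their conjecture that none of the graphs $\rO^-(6,q)$ has quantum symmetry.
All the monoidal equivalences with projective orthogonal and symplectic quantum groups follow from one proposition about spin models.
\end{abstract}

\maketitle

\section{Introduction}

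Building on Wang's quantum permutation groups~\cite{Wa}, Bichon~\cite{Bi03} and Banica~\cite{Ba05} attached compact quantum groups to finite graphs.
We work with Banica's version $\Aut^+(X)$.
A graph is \emph{$3$-transitive} when every isomorphism between induced subgraphs on at most three vertices extends to an automorphism.
The list of these graphs is due to Cameron and Macpherson~\cite{CM}.

Schmidt and Yamashita~\cite{SY} described $\Aut^+(X)$ for every graph on this list other than $\rO^-(6,q)$ with $q>3$, and conjectured that these remaining graphs have no quantum symmetry.
For the McLaughlin graph and $\rO^-(6,3)$ their proof is computer assisted.
It evaluates about two hundred planar diagrams in order to span spaces of dimension $128$ and $134$, which takes a hundred or more processor hours for each graph.
For the affine polar graphs they use $2$-categorical quantum graphs, a cocycle twist, and an induction starting from the classification of quantum graphs on $M_2(\bC)$.

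In this article we prove their theorem by hand, and without the restriction on $q$ (Theorem~\ref{thm:main}).
There are three independent arguments.
For $\rO^-(6,q)$ we pass from the magic unitary on points to one on lines, and then, by the same lemma, to one on reguli.
Commutativity follows because the two reguli of a grid give the same projections.
For the McLaughlin graph, the equality $275=22+\binom{23}{2}$ forces the flip on the tensor square of an eigenspace to be an intertwiner.
For the monoidal equivalences, we observe that both categories are spanned by tangles and assign the same values to closed ones.

Several of the ideas have earlier sources.
Proving commutation by showing that products $u_{ij}u_{kl}u_{ip}$ vanish is Schmidt's method~\cite{Sc}, and the treatment of $\rO^-(6,2)$ in~\cite[Section~4]{SY} contains a precursor of our passage from points to lines.
The dimension count is the equality case of the absolute bound of Delsarte, Goethals and Seidel~\cite{DGS}, combined with the principle that linear independence of quadratic monomials forces a coaction to be classical, see~\cite{EGMW}.
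Spin models are due to Jones~\cite{Jo}, and those for the Kauffman polynomial were studied by Jaeger~\cite{Ja}, Kuperberg~\cite{Ku} and Edge~\cite{Ed}.
The models we use are all known, and the comparison through closed diagrams is standard in the theory of planar algebras.
A connection with Brauer algebras is also observed for $\VO^\pm(6,2)$ in~\cite[Section~3.1]{SY}.
No result of~\cite{SY} is used in our proofs.

\section{Preliminaries}

\subsection{Magic unitaries}\label{sec:magic}

A \emph{magic unitary} on a finite set $V$ is a matrix $u=(u_{xx'})_{x,x'\in V}$ of projections in a unital C$^*$-algebra whose rows and columns sum to $1$.
Distinct entries of a row or of a column are then orthogonal.
For $S\subset V$ we have the projections and the commutative algebras
\[
u_{S,x'}=\sum_{x\in S}u_{xx'},\qquad u_{x,S}=\sum_{x'\in S}u_{xx'},\qquad \ang{u_x}=\Span\{u_{xx'}\mid x'\in V\}.
\]

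A function $f\colon V^3\to\{0,1\}$ is \emph{invariant} under $u$ if
\begin{equation}\label{eq:inv}
\sum_{x,y,z}f(x,y,z)\,u_{xx'}u_{yy'}u_{zz'}=f(x',y',z')1\qquad(x',y',z'\in V).
\end{equation}
Regarding $f$ as a column vector, this reads $f^*u^{\otimes3}=f^*$.
Since $u^{\otimes3}$ is unitary, it is equivalent to $u^{\otimes3}f=f$, that is, to invariance under the transpose of $u$.
Moreover, it suffices to check~\eqref{eq:inv} when $f(x',y',z')=1$.
Indeed, these cases give $f^*u^{\otimes3}f=f^*f$, hence $(u^{\otimes3}f-f)^*(u^{\otimes3}f-f)=0$.

\subsection{Quantum automorphism groups}\label{sec:qaut}

Let $X$ be a finite simple graph with $N$ vertices and adjacency matrix $A$, and let $J$ be the all-ones matrix.
The Hopf $*$-algebra $\cO(\Aut^+(X))$ is generated by the entries of the universal magic unitary $u$ on the vertex set that commutes with $A$.
This relation is equivalent to
\begin{equation}\label{eq:adj}
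A_{xy}\,u_{xx'}u_{yy'}=A_{x'y'}\,u_{xx'}u_{yy'}.
\end{equation}
A graph and its complement have the same quantum automorphism group.
We say that $X$ has \emph{no quantum symmetry} if the entries of $u$ commute.

The matrix $u$ is a representation on the space $Q$ of functions on the vertices, with orthonormal basis $(e_x)_x$.
The unit $\eta=\sum_xe_x$, the product $m(e_x\otimes e_y)=\delta_{xy}e_x$ and the operator $A$ are intertwiners.
By Tannaka--Krein duality~\cite{Wo,Ba05}, they generate all intertwiners between tensor powers of $Q$ under linear combinations, composition, tensor product and adjoints.

\subsection{3-transitive graphs}\label{sec:list}

By~\cite[Corollary~1.2]{CM}, a finite $3$-transitive graph is, up to complement, one of the following: a disjoint union $m\rK_n$ of complete graphs, the pentagon, a Hamming graph $\rH(2,m)$, the Higman--Sims graph, the McLaughlin graph, an orthogonal polar graph $\rO^-(6,q)$, or an affine polar graph $\VO^\pm(2k,2)$.
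We refer to~\cite{BV} for these graphs and their parameters.

\section{Main theorem}

We write $t$ for the deformation parameter of a quantum group, since $q$ denotes a prime power.
The quantum groups $\PO_t(n)$ and $\PSp_t(n)$ are recalled in Section~\ref{sec:tangles}.

\begin{theorem}\label{thm:main}
Let $X$ be a $3$-transitive graph.
Up to replacing $X$ by its complement, one of the following holds.
\begin{enumerate}
\item\label{it:none} $X$ is the pentagon, $\rH(2,3)$, the McLaughlin graph, or $\rO^-(6,q)$ for a prime power $q$.
These graphs have no quantum symmetry.
\item\label{it:Lie} $X$ appears in the table below, and $\Rep\Aut^+(X)$ is unitarily monoidally equivalent to the representation category of the quantum group next to it.
The algebra $\cO(\Aut^+(X))$ is then infinite dimensional and noncommutative.
\[
\begin{array}{lll}
\toprule
\rK_N,\ N\ge4 & \PSp_t(2) & t>0,\ t^2+t^{-2}=\sqrt N\\
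\rH(2,m),\ m\ge4 & \PO_t(4) & t>0,\ t+t^{-1}=\sqrt m\\
\text{Higman--Sims graph} & \PSp_t(4) & t=(1+\sqrt5)/2\\
\VO^+(2k,2) & \PO(2^k) & t=1\\
\VO^-(2k,2) & \PSp(2^k) & t=1\\
\bottomrule
\end{array}
\]
\item\label{it:wreath} $X=m\rK_n$, and $\Aut^+(X)=\rS_n^+\wr_*\rS_m^+$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~3.1]{SY} together with \cite[Conjecture~3.2]{SY}.
The bounds $N,m\ge4$ are left implicit there.
We first deal with the graphs below these bounds and with case~\eqref{it:wreath}, all of which are well known.

\begin{example}
The graphs $\rK_N$ with $N\le3$ and the complement $2\rK_2$ of $\rH(2,2)$ fall under~\eqref{it:wreath}.
Banica and Bichon showed that $\rH(2,3)$ has no quantum symmetry~\cite[Section~5]{BB}.
\end{example}

\begin{example}
Case~\eqref{it:wreath} goes back to Bichon~\cite{Bi04}.
Label the vertices of $m\rK_n$ by pairs $i\alpha$, where $i$ indexes the component.
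The relation $Au=uA$ says that $\sum_\alpha u_{i\alpha,j\beta}$ and $\sum_\beta u_{i\alpha,j\beta}$ have a common value $v_{ij}$ depending only on $i$ and $j$.
Then $v$ and the matrices $w^{(i)}_{\alpha\beta}=\sum_ju_{i\alpha,j\beta}$ are magic unitaries, and
$u_{i\alpha,j\beta}=w^{(i)}_{\alpha\beta}v_{ij}=v_{ij}w^{(i)}_{\alpha\beta}$.
Conversely, given magic unitaries $v$ and $w^{(i)}$ with this commutation relation, the same formula defines a magic unitary commuting with $A$.
This is the defining presentation of $\rS_n^+\wr_*\rS_m^+$.
\end{example}

By Section~\ref{sec:list}, it remains to treat $\rO^-(6,q)$ (Theorem~\ref{thm:polar}), the pentagon and the McLaughlin graph (Corollary~\ref{cor:McL}), and the graphs in the table (Corollary~\ref{cor:Lie}).

\section{The orthogonal polar graphs}

\subsection{From points to blocks}

Let $V$ be a finite set and $s\ge3$.
Let $\cB$ be a family of $s$-element subsets of $V$, called \emph{blocks}, any two of which share at most one element.
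Put $f_\cB(x,y,z)=1$ if $x,y,z$ are distinct elements of one block, and $f_\cB(x,y,z)=0$ otherwise.

\begin{lemma}\label{lem:blocks}
Let $u$ be a magic unitary on $V$ under which $f_\cB$ is invariant.
Then there is a magic unitary $v$ on $\cB$ with the following properties.
\begin{enumerate}
\item[(a)] For distinct $x,y\in B$ and distinct $x',y'\in B'$, we have
\[
v_{BB'}=u_{B,x'}u_{B,y'}=u_{x,B'}u_{y,B'},
\]
and $v_{BB'}$ is dominated by each of the four factors.
In particular, $u_{xx'}v_{BB'}=0$ whenever exactly one of $x\in B$ and $x'\in B'$ holds.
\item[(b)] If $x\in B$, then $\ang{u_x}$ commutes with $\ang{v_B}$.
\item[(c)] If $x$ lies in distinct blocks $B$ and $C$, then $\ang{u_x}$ is contained in the algebra generated by $\ang{v_B}$ and $\ang{v_C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix distinct $x,z\in B$.
Multiplying~\eqref{eq:inv} by $u_{xx'}$ on the left and by $u_{zz'}$ on the right, we get
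\begin{equation}\label{eq:sandwich}
u_{xx'}\,u_{B\setminus\{x,z\},y'}\,u_{zz'}=f_\cB(x',y',z')\,u_{xx'}u_{zz'}.
\end{equation}
Take distinct $x',y'\in B'$, sum over $z'$, and add $u_{xx'}u_{zy'}$ to both sides.
As $u_{xx'}u_{xy'}=0=u_{xx'}u_{zx'}$, the result is
\[
u_{xx'}u_{B,y'}=u_{xx'}u_{z,B'}.
\]
Thus the left hand side is independent of $y'\in B'\setminus\{x'\}$.
Summing over $x\in B$, the same holds for $u_{B,x'}u_{B,y'}$.
Taking adjoints, this product is also independent of $x'\in B'\setminus\{y'\}$.
Since $s\ge3$, any two ordered pairs of distinct elements of $B'$ are connected by changing one entry at a time, so the product has the same value $v_{BB'}$ for all such pairs.
In particular its factors commute, and it is a projection dominated by both.
Averaging over the pairs gives
\[
v_{BB'}=\frac1{s(s-1)}\sum_{x\ne y\in B}\ \sum_{x'\ne y'\in B'}u_{xx'}u_{yy'}.
\]
The same argument for the transpose of $u$ shows that $u_{x,B'}u_{y,B'}$ equals this expression as well.

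Summing~\eqref{eq:sandwich} over $y'$ shows that $u_{xx'}u_{zz'}=0$ unless $x'$ and $z'$ are distinct elements of a block.
Hence $\sum_{B'}v_{BB'}=\sum_{x',z'}u_{xx'}u_{zz'}=1$.
The column sums are $1$ by transposition.

(b) For $x'\ne x''$ we have $\sum_{B'}u_{xx'}v_{BB'}u_{xx''}=0$.
By (a), only a block containing $x'$ and $x''$ can contribute, and there is at most one.
So every term vanishes, which gives $u_{xx'}v_{BB'}=u_{xx'}v_{BB'}u_{xx'}=v_{BB'}u_{xx'}$.

(c) By (a), (b) and $v_{BB'}v_{CB'}=0$, the product $u_{xx'}v_{BB'}v_{CC'}$ vanishes unless $B'\cap C'=\{x'\}$.
In that case it equals $v_{BB'}v_{CC'}$, as we see by summing over the row of $x$.
Therefore $u_{xx'}=\sum_{B'\cap C'=\{x'\}}v_{BB'}v_{CC'}$.
\end{proof}

\subsection{Lines and reguli}

Equip $\bF_q^6$ with a nondegenerate quadratic form of Witt index $2$.
We call its totally singular subspaces of dimension $1$ and $2$ \emph{points} and \emph{lines}, and view a line as a set of points.
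The vertices of $\rO^-(6,q)$ are the points, and two distinct points are adjacent when they are orthogonal, or equivalently, lie on a line.
We need three standard facts, see~\cite{PT}.
\begin{enumerate}
\item[(G1)] A line has $q+1\ge3$ points, and a point lies on $q^2+1\ge3$ lines.
Two lines share at most one point, and three pairwise adjacent points lie on a line.
\item[(G2)] A point outside a line $M$ has exactly one neighbor on $M$.
For disjoint lines $L$ and $M$, this defines a bijection $\pi_{LM}\colon L\to M$.
\item[(G3)] Any two disjoint lines belong to exactly one \emph{regulus} $R$, which consists of $q+1$ pairwise disjoint lines.
It has an \emph{opposite} regulus $R^\perp$ covering the same points, with $R^{\perp\perp}=R$.
Each line of $R^\perp$ meets each line of $R$, and any line meeting two lines of $R$ belongs to $R^\perp$.
\end{enumerate}
To recall the reason for (G3), two disjoint lines are in duality under the bilinear form, so their span is isometric to $M_2(\bF_q)$ with the determinant.
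The points in it are given by the matrices of rank one.
They form a $(q+1)\times(q+1)$ grid, whose rows and columns are $R$ and $R^\perp$.

\begin{theorem}\label{thm:polar}
For every prime power $q$, the graph $\rO^-(6,q)$ has no quantum symmetry.
\end{theorem}

\begin{proof}
Let $u$ be the magic unitary of $\Aut^+(\rO^-(6,q))$.

\begin{step}
Lemma~\ref{lem:blocks} applies to $u$, with the lines as blocks.
\end{step}

By (G1) we have $f_\cB(x,y,z)=A_{xy}A_{yz}A_{xz}$.
On the left hand side of~\eqref{eq:inv}, use~\eqref{eq:adj} to replace $A_{xy}A_{yz}$ by $A_{x'y'}A_{y'z'}$, and sum over $y$.
Then replace $A_{xz}$ by $A_{x'z'}$, and sum over $x$ and $z$.
This proves invariance.

Let $v$ be the resulting magic unitary on the lines.
It satisfies
\begin{equation}\label{eq:disjoint}
v_{LL'}v_{MM'}=0\quad\text{if exactly one of $L\cap M$ and $L'\cap M'$ is empty.}
\end{equation}
To see this, insert $1=\sum_{x'}u_{xx'}$ with $x\in L\cap M$, or $1=\sum_xu_{xx'}$ with $x'\in L'\cap M'$, between the two factors and use Lemma~\ref{lem:blocks}(a).

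\begin{step}\label{st:transport}
Suppose $L\cap M=\emptyset=L'\cap M'$.
Let $x\in L$, $x'\in L'$, $y=\pi_{LM}(x)$ and $y'=\pi_{L'M'}(x')$.
Then
\[
u_{xx'}\,v_{LL'}v_{MM'}=v_{LL'}v_{MM'}\,u_{yy'}.
\]
\end{step}

By~\eqref{eq:adj} and (G2) we have $u_{xx'}u_{y,M'}=u_{xx'}u_{yy'}=u_{x,L'}u_{yy'}$.
Multiply by $v_{LL'}\le u_{x,L'}$ on the left and by $v_{MM'}\le u_{y,M'}$ on the right.
This gives $v_{LL'}u_{xx'}v_{MM'}=v_{LL'}u_{yy'}v_{MM'}$, and the claim follows from Lemma~\ref{lem:blocks}(b).

\begin{step}
Lemma~\ref{lem:blocks} applies to $v$, with the reguli as blocks.
\end{step}

Let $K',L',M'$ be distinct lines of a regulus.
Let $K,M$ be disjoint lines, and let $R$ be the regulus containing them.
Put $p=\pi_{KM}$ and $p'=\pi_{K'M'}$, and note that $p'=\pi_{L'M'}\pi_{K'L'}$ by (G3).
Consider the linear map
\[
\Phi(Y)=\sum_{x\in K,\ x'\in K'}u_{xx'}\,Y\,u_{p(x)p'(x')}
\]
on the ambient C$^*$-algebra, and the elements
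\[
Z_L=v_{KK'}v_{LL'}v_{MM'},\qquad Z=\sum_LZ_L=v_{KK'}v_{MM'}.
\]
By~\eqref{eq:disjoint}, only lines $L$ disjoint from $K$ and $M$ contribute.
For such a line put $g=\pi_{LM}\pi_{KL}$.
Two applications of Step~\ref{st:transport} give $u_{xx'}Z_L=Z_Lu_{g(x)p'(x')}$.
Since distinct entries of a column are orthogonal, we obtain
\[
\Phi(Z_L)=\sum_{x\in K:\ g(x)=p(x)}Z_L\,u_{p(x),M'}=\nu(L)Z_L,\qquad \nu(L)=|\{x\in K\mid g(x)=p(x)\}|.
\]
The same computation with $p$ in place of $g$ gives $\Phi(Z)=(q+1)Z$.
Eigenvectors for distinct eigenvalues are linearly independent, so $Z$ is the sum of those $Z_L$ for which $\nu(L)=q+1$.

By (G1) and (G2), we have $g(x)=p(x)$ exactly when the line through $x$ and $p(x)$ meets $L$.
Hence $\nu(L)=q+1$ means that $L$ meets all lines of $R^\perp$, that is, $L\in R$.
We have shown
\[
\sum_{L\in R\setminus\{K,M\}}v_{KK'}v_{LL'}v_{MM'}=v_{KK'}v_{MM'}.
\]
Summed over all disjoint pairs $(K,M)$, the right hand side gives $1$ by~\eqref{eq:disjoint}.
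This is~\eqref{eq:inv} for the triple $(K',L',M')$, and by Section~\ref{sec:magic} such triples suffice.

Let $w$ be the resulting magic unitary on the reguli.

\begin{step}\label{st:opposite}
We have $\ang{w_R}=\ang{w_{R^\perp}}$ for every regulus $R$.
\end{step}

Let $S$ be a regulus, $M\in R^\perp$, and $M'\notin S^\perp$.
By (G3), some $L'\in S$ is disjoint from $M'$, whereas every line of $R$ meets $M$.
Thus $v_{R,L'}v_{MM'}=0$ by~\eqref{eq:disjoint}.
As $w_{RS}\le v_{R,L'}$, we get $w_{RS}v_{MM'}=0$.
It follows that $w_{RS}\le v_{M,S^\perp}$ for every $M\in R^\perp$, and Lemma~\ref{lem:blocks}(a) gives $w_{RS}\le w_{R^\perp S^\perp}$.
By symmetry, this is an equality.

\begin{step}
The entries of $u$ commute.
\end{step}

Suppose that a point $x$ is covered by a regulus $R$, so that it lies on lines $L\in R$ and $M\in R^\perp$.
By Lemma~\ref{lem:blocks}(b) and Step~\ref{st:opposite}, the algebra $\ang{w_R}$ commutes with both $\ang{v_L}$ and $\ang{v_M}$.
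By Lemma~\ref{lem:blocks}(c), it commutes with $\ang{u_x}$.

Now let $K$ be a line not containing $x$.
Only one line through $x$ meets $K$, so there are two lines $L_1,L_2$ through $x$ disjoint from $K$.
Let $R_i$ be the regulus containing $K$ and $L_i$.
Both reguli cover $x$, and they are distinct because $L_1$ meets $L_2$.
By Lemma~\ref{lem:blocks}(c), $\ang{v_K}$ lies in the algebra generated by $\ang{w_{R_1}}$ and $\ang{w_{R_2}}$, so it commutes with $\ang{u_x}$.
For lines $K$ containing $x$, the same holds by Lemma~\ref{lem:blocks}(b).

Thus the entries of $u$ commute with all entries of $v$.
By Lemma~\ref{lem:blocks}(c) they also belong to the algebra generated by the entries of $v$, so they commute with each other.
\end{proof}

\begin{remark}
Only (G1)--(G3) were used.
The proof therefore applies to the collinearity graph of any finite thick generalized quadrangle all of whose lines are regular in the sense of~\cite{PT}.
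\end{remark}

\section{The McLaughlin graph}

\begin{proposition}\label{prop:absolute}
Let $X$ be a strongly regular graph on $N$ vertices such that $X$ and its complement are connected.
Suppose that an eigenvalue $\theta$ other than the valency has multiplicity $g$, where $N=g(g+3)/2$.
Then $X$ has no quantum symmetry.
\end{proposition}

\begin{proof}
Let $k$ be the valency and $E\subset Q$ the $\theta$-eigenspace, which is a subrepresentation.
The orthogonal projection $P$ onto $E$ lies in $\Span\{I,J,A\}$ and has diagonal entries $g/N$.
The function $h_x=(N/g)Pe_x\in E$ therefore takes the value $1$ at $x$, the value $\beta=\theta/k$ at the neighbors of $x$, and the value $\gamma=(-1-\theta)/(N-k-1)$ elsewhere.
We have $\beta,\gamma\ne1$, because the valency of a connected regular graph is a simple eigenvalue.
With respect to the pointwise product,
\[
\sum_xh_x^2=\frac Ng\,\eta,\qquad (h_x-\beta\eta)(h_x-\gamma\eta)=(1-\beta)(1-\gamma)\,e_x.
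\]
Consequently $Q=E+m(E\otimes E)$, and $m(E\otimes E)$ has dimension at least $N-g=g(g+1)/2$.
Since $m$ vanishes on $\bigwedge^2E$, the kernel of the intertwiner $m|_{E\otimes E}$ is exactly $\bigwedge^2E$.

So $\bigwedge^2E$ is a subrepresentation, and the flip of $E\otimes E$ is an intertwiner.
This says that the matrix coefficients of $E$ commute.
They generate $\cO(\Aut^+(X))$, because $Q$ is a quotient of $E\oplus(E\otimes E)$.
\end{proof}

\begin{corollary}\label{cor:McL}
The pentagon and the McLaughlin graph have no quantum symmetry.
\end{corollary}

\begin{proof}
For the pentagon we have $N=5$ and $g=2$.
The McLaughlin graph has parameters $(275,112,30,56)$.
Its eigenvalue $-28$ has multiplicity $g=22$, and $275=22\cdot25/2$.
\end{proof}

\section{Spin models}

\subsection{Tangles and quantum groups}\label{sec:tangles}

Let $\cT$ be the $\bC$-linear monoidal category of unoriented tangle diagrams up to regular isotopy.
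It is generated by an invertible crossing $\sigma\colon2\to2$, a cup $\tcup\colon0\to2$ and a cap $\tcap\colon2\to0$.
The defining relations are the braid relation, the zigzag relations, and
\begin{equation}\label{eq:slide}
(1\otimes\tcap)(\sigma^{\pm1}\otimes1)=(\tcap\otimes1)(1\otimes\sigma^{\mp1}),
\end{equation}
see~\cite{FY,Tu}.
We write $\cT_{\mathrm{ev}}$ for the full subcategory on the even objects.

Let $G=\rO(n)$ and $\epsilon=1$, or $G=\Sp(n)$ and $\epsilon=-1$, where $n\ge2$ is the size of the matrices.
For $t>0$ put
\begin{equation}\label{eq:param}
a=\epsilon t^{n-\epsilon},\qquad d=1+\epsilon[n-\epsilon]_t,\qquad\text{where }[r]_t=t^{r-1}+t^{r-3}+\dots+t^{1-r}.
\end{equation}
Note that $d$ has sign $\epsilon$.
The standard $R$-matrix of $G$ is a self-adjoint operator $\hat R$ on $U\otimes U$, where $U=\bC^n$, and it comes with a vector $c\in U\otimes U$ deforming the invariant form.
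The assignment $\sigma\mapsto\hat R$, $\tcup\mapsto c$, $\tcap\mapsto\epsilon c^*$ defines a monoidal functor $F_G$ on $\cT$ which satisfies the \emph{Kauffman relations}
\begin{equation}\label{eq:Kauffman}
\sigma-\sigma^{-1}=(t-t^{-1})(1-\tcup\tcap),\qquad \sigma\tcup=a^{-1}\tcup,\qquad \tcap\tcup=d,
\end{equation}
see~\cite{Tu} and~\cite[Section~8.4]{KS}.
These relations determine the value of every closed diagram~\cite{Ka}.
Indeed, the first lets us switch crossings modulo diagrams with fewer crossings, and the others evaluate any diagram of an unlink.

The compact quantum group $G_t$ is the universal one with a unitary representation on $U$ for which $\hat R$ and $c$ are intertwiners~\cite[Section~9.3]{KS}, and $G_1=G$.
By Tannaka--Krein duality~\cite{Wo}, every intertwiner between tensor powers of $U$ is in the image of $F_G$.
The projective version $\rP G_t$ is generated by the coefficients of $U\otimes U$.
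Thus $\Rep\rP G_t$ is obtained from the objects $U^{\otimes2r}$ by taking direct sums and subobjects.

\subsection{Comparison of the categories}

A \emph{spin model} with loop value $d$ on a set of size $N=d^2$ is a symmetric matrix $W_+$ with nonzero entries such that, writing $W_-(x,y)=W_+(x,y)^{-1}$,
\begin{gather}
W_+W_-=NI,\label{eq:II}\\
\sum_wW_+(x,w)W_+(y,w)W_-(z,w)=d\,W_+(x,y)W_-(x,z)W_-(y,z).\label{eq:III}
\end{gather}

\begin{proposition}\label{prop:spin}
Let $G,t,a,d$ be as in~\eqref{eq:param}, and let $W_+$ be a spin model with loop value $d$ on the vertices of a graph $X$.
Suppose that the diagonal entries of $W_+$ equal $a$, that its other entries lie in $\{-t,t^{-1}\}$, and that $\Span\{I,J,W_+\}=\Span\{I,J,A\}$.
Then $\Rep\Aut^+(X)$ and $\Rep\rP G_t$ are unitarily monoidally equivalent.
\end{proposition}

\begin{proof}
The state sum of Jones~\cite{Jo} is a monoidal functor $F_X$ on $\cT_{\mathrm{ev}}$ with $F_X(2r)=Q^{\otimes r}$.
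We recall it in order to fix the signs.
Shade the regions of a diagram alternately, leaving the leftmost one unshaded, so that the $i$-th factor $Q$ sits between the strands $2i-1$ and $2i$.
A generator on the strands $j$ and $j+1$ acts on the corresponding factors as follows.
\[
\begin{array}{cccc}
\toprule
&\sigma^{\pm1}&\tcup&\tcap\\
\midrule
j\text{ odd}&d^{-1}W_\pm&|d|^{-1/2}\eta&\epsilon|d|^{-1/2}\eta^*\\
j\text{ even}&e_x\otimes e_y\mapsto W_\mp(x,y)\,e_x\otimes e_y&\epsilon|d|^{1/2}m^*&|d|^{1/2}m\\
\bottomrule
\end{array}
\]
A matrix coefficient of a composite is a sum over labelings of the shaded regions by vertices, so it does not change when we exchange the heights of distant generators.
The zigzag relations and~\eqref{eq:slide} are immediate from the table.
The relation $\sigma\sigma^{-1}=1$ follows from~\eqref{eq:II} and the definition of $W_-$, and the braid relation is~\eqref{eq:III} for either parity.

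The functor $F_X$ satisfies~\eqref{eq:Kauffman} for both parities.
Indeed, the assumption on the entries of $W_+$ gives
\[
W_+-W_-=(t-t^{-1})(dI-J).
\]
This is the first relation, as $\tcup\tcap$ acts by $d^{-1}J$ for odd $j$ and by $d\,m^*m$ for even $j$.
The second relation amounts to $W_-(x,x)=a^{-1}$ and $W_+\eta=da^{-1}\eta$, and the latter is~\eqref{eq:III} with $y=z$.
The third follows from $N=d^2$.

The operators in the table are intertwiners of $\Aut^+(X)$, the diagonal one being $(m\otimes1)(1\otimes W_\mp\otimes1)(1\otimes m^*)$.
The image of $F_X$ contains $m$, $\eta$, their adjoints, and $A$.
By Section~\ref{sec:qaut}, it consists of all intertwiners between tensor powers of $Q$.

We claim that $F_X$ and $F_G$ have the same kernel on $\cT_{\mathrm{ev}}$.
Bending strands, it is enough to consider morphisms $f\colon0\to2r$.
Both functors make $\sigma$ self-adjoint and $\epsilon\tcap$ adjoint to $\tcup$.
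Writing $f$ in terms of the generators, we thus find one morphism $f^\dagger\colon2r\to0$ with $F_X(f^\dagger)=F_X(f)^*$ and $F_G(f^\dagger)=F_G(f)^*$.
Since $f^\dagger f$ is a linear combination of closed diagrams,
\[
\|F_X(f)\|^2=F_X(f^\dagger f)=F_G(f^\dagger f)=\|F_G(f)\|^2,
\]
which proves the claim.

Hence $F_G(f)\mapsto F_X(f)$ is a well-defined linear bijection between the intertwiner spaces of the $U^{\otimes2r}$ and those of the $Q^{\otimes r}$.
It preserves composition, tensor products and adjoints.
Passing to direct sums and subobjects gives the equivalence.
\end{proof}

\subsection{Application to 3-transitive graphs}

\begin{corollary}\label{cor:Lie}
The graphs in Theorem~\ref{thm:main}\eqref{it:Lie} have the properties stated there.
\end{corollary}

\begin{proof}
In each case we give a spin model to which Proposition~\ref{prop:spin} applies.

\emph{Affine polar graphs.}
Let $\kappa$ be a nondegenerate quadratic form of type $\epsilon$ on $\bF_2^{2k}$, so that $\sum_w(-1)^{\kappa(w)}=\epsilon2^k$.
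Distinct vectors $x,y$ are adjacent in $\VO^\epsilon(2k,2)$ when $\kappa(x+y)=0$.
Take $n=2^k$ and $t=1$, so that $a=\epsilon$ and $d=\epsilon2^k$.
Put
\[
W_+(x,y)=\epsilon(-1)^{\kappa(x+y)},\qquad\text{that is,}\qquad W_+=W_-=\epsilon(2I+2A-J).
\]
For $x\ne y$ the function $w\mapsto\kappa(x+w)+\kappa(y+w)$ is affine and nonconstant, which gives~\eqref{eq:II}.
Equation~\eqref{eq:III} follows from the value of $\sum_w(-1)^{\kappa(w)}$ and the identity
\[
\kappa(x+w)+\kappa(y+w)+\kappa(z+w)=\kappa(x+y+z+w)+\kappa(x+y)+\kappa(x+z)+\kappa(y+z).
\]

\emph{Complete graphs.}
When $t^2+t^{-2}=\sqrt N$, the Potts model $W_+=-t^3I+t^{-1}(J-I)$ is a spin model with loop value $-t^2-t^{-2}=1-[3]_t$, see~\cite{Jo,Ha}.
These are the parameters of $\Sp(2)$.

\emph{Hamming graphs.}
Let $t+t^{-1}=\sqrt m$, and take the tensor square of the Potts model on $m$ points, whose parameter is $t^{1/2}$.
This is the spin model $W_+=t^3I-tA+t^{-1}(J-I-A)$ on $\rH(2,m)$, with loop value $m=1+[3]_t$.
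These are the parameters of $\rO(4)$.

\emph{The Higman--Sims graph.}
For $t=(1+\sqrt5)/2$, Jaeger~\cite{Ja} showed that $W_+=-t^5I-tA+t^{-1}(J-I-A)$ is a spin model with loop value $-10=1-[5]_t$, see also~\cite{Ha,Ku}.
These are the parameters of $\Sp(4)$.

Finally, $\rP G_t$ has infinitely many classes of irreducible representations, so $\cO(\Aut^+(X))$ is infinite dimensional in all these cases.
It is then noncommutative, because finitely many commuting projections generate a finite dimensional algebra.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
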